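# A uniformly convergent numerical inverse scattering transform for the defocusing nonlinear Schrödinger equation with piecewise constant initial conditions on a nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a numerical inverse scattering transform (IST) for the defocusing nonlinear Schrödinger (NLS) equation on a nonzero background, and prove that it converges uniformly on the half-plane $x\in\mathbb R$, $t>0$. The initial condition (IC) is any piecewise constant function with finitely many jumps, so all boxes are included and solitons are allowed. One contour deformation covers the solitonic, solitonless and transition regions. Accuracy $\varepsilon$ requires a least squares problem with $O(\log^2(1/\varepsilon))$ unknowns, independently of $x$ and $t$.

## 1. Introduction

We study the Cauchy problem
$$
iq_t+q_{xx}+2(1-|q|^2)q=0,\qquad q\to q_\pm\ \text{ as } x\to\pm\infty,\qquad |q_\pm|=1,\tag{1}
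$$
to which any nonzero background amplitude can be rescaled. The IC is
$$
q_0(x)=c_j\quad\text{for } x\in I_j=(x_j,x_{j+1}),\qquad j=0,\dots,J,\tag{2}
$$
where $x_0=-\infty$, $x_{J+1}=\infty$, $c_0=q_-$ and $c_J=q_+$. A box corresponds to $J=2$.

A numerical IST evaluates $q$ at a single point by solving a Riemann–Hilbert problem (RHP) deformed as in [7]. It was developed for the NLS equation with decaying ICs in [17], and for the Korteweg–de Vries (KdV) equation with discontinuous step-like ICs in [4]. Gkogkou, Prinari and Trogdon [11] extended it to (1) for boxes without discrete spectrum. They use different deformations for $|x|<2t$ and $|x|>2t$, and demonstrate accuracy by experiments. They leave open the case with solitons, the transition regions $|x|\approx2t$, and the solvability of their regularized RHP. The recent work [13] treats the direct problem for dark solitons.

Proofs of convergence are scarcer. The uniform estimates of Olver and Trogdon [14] assume a bound on the inverses of the collocation matrices. The algorithm of Bessonov and Gubkin [2] for the discrete integrable NLS equation is fully justified, but its cost grows with $t$. We know of no earlier error bound for a numerical IST for (1).

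For every IC (2), we construct approximations $\tilde q_n$ that cost $O(n^6)$ operations and satisfy
$$
\sup_{x\in\mathbb R,\ t>0}|q(x,t)-\tilde q_n(x,t)|\le Ce^{-cn}.
$$
This is Theorem 2. It needs no assumption on eigenvalues or virtual levels, and no stability hypothesis. For $t\ge1$ it extends to ICs of bounded variation that equal $q_\pm$ outside an interval, given their transfer matrix. We also answer the solvability question of [11]. The results are theoretical, and no computations are reported.

The method has three ingredients.

- A positivity identity bounds the solution of the RHP uniformly in $(x,t)$, although the reflection coefficient generically has modulus one at the band edges. Hankel operators play a similar role for KdV in [12].
- Near the real axis we use entire solutions of the Lax pair, an idea of Zhou [20] and of Bilman and Miller [3]. We attach one such solution to each step of the IC, on a region determined by the phase. This removes the poles, the singularity at $z=0$ and the function $\delta$ from the numerical problem.
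- We discretize with the sinc and alternating trapezoidal rules [15, 16] and solve by regularized least squares (compare [1, 5]). A duality identity then bounds the error without any estimate on the inverse of the discrete system.

Sec. 2 reviews the IST and proves the uniform bound. Sec. 3 gives the deformation, and Sec. 4 gives the method and its error analysis. Sec. 5 contains concluding remarks. Appendices A and B treat very small and very large times, and Appendix C treats the regularized RHP of [11].

## 2. Overview of the IST

By the solution of (1)–(2) we mean the pointwise limit of the classical solutions with mollified ICs. Proposition 1 shows that this limit exists and is the potential reconstructed by the IST. After a translation, a phase rotation and possibly the reflection $x\mapsto-x$, we may assume
$$
x_1=0,\qquad x_J=L,\qquad q_+=i,
$$
and that $q$ is evaluated at a point $x\ge0$.

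Constants in $\lesssim$ and $O(\cdot)$ depend only on the IC. We write $^*$ for complex conjugation, $\bar f(z)=f(z^*)^*$, and $m_1,m_2$ for the columns of a matrix $m$. We also set
$$
\Lambda=t+t^{-1},\qquad w(z)=\min\{1,|z-1|,|z+1|\}.
$$

### 2.1. Jost eigenfunctions and scattering data

Let
$$
k=\tfrac12(z+z^{-1}),\qquad \lambda=\tfrac12(z-z^{-1}),\qquad \vartheta=\lambda(x+2kt),
$$
$$
X[c]=\begin{pmatrix}-ik&c\\c^*&ik\end{pmatrix},\qquad Y_\pm=\begin{pmatrix}1&-iq_\pm/z\\ iq_\pm^*/z&1\end{pmatrix},\qquad Y=Y_+=I+\frac{\sigma_1}{z}.
$$
Let $\Phi_\pm(y;z)$ solve $\Phi_y=X[q_0(y)]\Phi$ and equal $Y_\pm e^{-i\lambda y\sigma_3}$ for $y\ge L$ and $y\le0$, respectively. Define
$$
\Phi_-=\Phi_+\begin{pmatrix}a&\bar b\\ b&\bar a\end{pmatrix},\qquad \rho=\frac ba,\qquad m^0(y;z)=\Big(\frac{\Phi_{-,1}}a,\ \Phi_{+,2}\Big)e^{i\lambda y\sigma_3}\quad(z\in\mathbb C^+).
$$
For (2), these are explicit in terms of $2\times2$ matrix exponentials. We use the following standard facts [6, 8, 10, 11].

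**(S1)** The functions $a,b$ are holomorphic in $\mathbb C\setminus\{0,\pm1\}$, with at most simple poles at $\pm1$. On $\mathbb R$, $|a|^2-|b|^2=1$. Moreover $\rho(1/z)=\bar\rho(z)$, and $|a|,|b|$ are invariant under $z\mapsto1/z^*$.

**(S2)** For $\operatorname{Im}z\ge0$, $|z|\ge2$ and $0\le y\le L$, each of $m^0-I$, $a-1$, $\bar b$ and $be^{2i\lambda L}$ is $O(1/z)$. One integration by parts in the Volterra equations gives this, with constants controlled by $L$ and the variation of $q_0$. Also, $izm^0_{12}\to q_0(y)$ as $z\to i\infty$ wherever $q_0$ is continuous.

**(S3)** The zeros $z_1,\dots,z_N$ of $a$ in $\mathbb C^+$ are simple and lie on the unit circle. They satisfy $\operatorname{Res}_{z_l}\rho=iz_l\gamma_l^0/(2\pi)$ with $\gamma^0_l>0$. We put $k_l=\operatorname{Re}z_l$.

In particular, $\rho$ is holomorphic near $\mathbb R\setminus\{0\}$, and $|\rho|\lesssim(1+|k|)^{-1}$ on $\mathbb R$. The function
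$$
a_o(z)=a(z)\prod_l\frac{z-z_l^*}{z-z_l}
$$
is outer in $\mathbb C^+$, and $1\le|a_o|\lesssim1/w$ there.

### 2.2. Inverse problem: Riemann–Hilbert formulation

Set $r=\rho e^{2i\vartheta}$, $\gamma_l=\gamma_l^0e^{-2(x+2k_lt)\operatorname{Im}z_l}$ and $C_l=iz_l\gamma_l/(2\pi)$.

**RHP 1.** Find a $2\times2$ matrix $m(z)$, meromorphic in $\mathbb C\setminus\mathbb R$, such that:

1. After its principal parts are subtracted, $m-Y$ belongs to the Hardy spaces $H^2(\mathbb C^\pm)$.
2. On $\mathbb R$, $m^+=m^-G$, where $G=\begin{pmatrix}1-r\bar r&-\bar r\\ r&1\end{pmatrix}$.
3. The only poles in $\mathbb C^+$ are simple poles of $m_1$ at the $z_l$, with $\operatorname{Res}_{z_l}m_1=C_lm_2(z_l)$.
4. $m(1/z)=z\,m(z)\sigma_1$.

**Lemma 1.** *RHP 1 has a unique solution for all $x\in\mathbb R$ and $t\ge0$. Uniformly in $(x,t)$, its residues are bounded, and for $z\in\mathbb C^+$*
$$
|m_1-Y_1|\lesssim(\operatorname{Im}z)^{-1/2}+\sum_l|z-z_l|^{-1},\qquad |m_2-Y_2|\lesssim|a_o(z)|(\operatorname{Im}z)^{-1/2}.\tag{3}
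$$

*Proof.* The map $\mathcal Rf(z)=z^{-1}f(1/z)$ is a unitary involution of $L^2(\mathbb R)$ that exchanges $H^2(\mathbb C^\pm)$. Let $P_\pm$ be the projections onto these spaces, and let $\nu_l(z)=i/(2\pi(z-z_l^*))$ be the reproducing kernel at $z_l$.

Write $m_2=F=Y_2+f$ in $\mathbb C^+$. Conditions 2 and 4 amount to $m_1^-=\mathcal RF$ and $m_1^+=\mathcal RF+rF$. Conditions 1 and 3 then read
$$
\mathcal Rf+P_-(rF)=\sum_l\frac{C_lF(z_l)}{z-z_l}.\tag{4}
$$
Applying $\mathcal R$ gives
$$
\mathcal Af=-P_+\mathcal R(rY_2)-\sum_l\gamma_lY_2(z_l)\nu_l,\qquad 
\mathcal Af:=f+P_+\mathcal R(rf)+\sum_l\gamma_lf(z_l)\nu_l.\tag{5}
$$
Since $r(1/z)=\bar r(z)$, the operator $\mathcal Rr$ is self-adjoint. Using $1-|r|^2=|a|^{-2}$, we obtain
$$
2\langle\mathcal Ag,g\rangle=\|\mathcal Rg+rg\|^2+\|g/a\|^2+2\sum_l\gamma_l|g(z_l)|^2 .\tag{6}
$$
Thus $\mathcal A$ is injective. The symbol $r$ is continuous on $\mathbb R\cup\{\infty\}$, so $\mathcal A-I$ is compact by Hartman's theorem. Hence $\mathcal A$ is invertible.

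For the bounds, fix a polynomial $\chi$ in $(z-i)/(z+i)$ with $\chi(0)=\chi(\infty)=1$ and $\chi(\pm1)=\chi(z_l)=0$. Then $g=F-\chi Y_2$ belongs to $H^2(\mathbb C^+)$, and
$$
\mathcal Ag=(1-\chi)Y_2-P_+\mathcal R(r\chi Y_2).
$$
Pair this equation with $g$. The first term gives a fixed combination of values and derivatives of $g$ at $i$, so it is $O(\|g/a_o\|)=O(\|g/a\|)$. The second is at most $\|b\chi Y_2\|\,\|g/a\|$, and $b\chi Y_2\in L^2$ by (S1)–(S2).

Every term of (6) is therefore uniformly bounded. The bound on $\|g/a_o\|$ gives the second estimate in (3). The bound on $\|\mathcal Rg+rg\|$ controls $m_1^+-Y_1$ in $L^2(\mathbb R)$. Its two projections give the bound on the residues and the first estimate. ∎

Uniqueness implies that $m=\sigma_1\bar m\sigma_1$, and that $m(y,0;z)=m^0(y;z)$.

For $k\notin\mathbb R$, we take $z=z(k)\in\mathbb C^+$ and define $W(k)=m(z)Y(z)^{-1}$. Since $|\operatorname{Im}k|=\big||z|^2-1\big|\operatorname{Im}z/(2|z|^2)$, the bounds (3) give
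$$
|W(k)-I|\lesssim|\operatorname{Im}k|^{-1/2}+|\operatorname{Im}k|^{-3}.\tag{7}
$$
To extend such bounds across the real axis, we use the following fact.

**(M)** If $f$ is holomorphic in a disc of radius $\varrho\le1$ and $|f|\le K(1+|\operatorname{Im}k|^{-p})$ there, then $|f|\le C_pK\varrho^{-p}$ at the center. This is the submean inequality for $|f|^{1/(2p)}$.

**Lemma 2.** *We have $\det W=1$. For each $y\in\mathbb R$, the matrix*
$$
\Pi(y;k)=m(x,t;z)\,e^{-i(\vartheta-\lambda y)\sigma_3}\,m^0(y;z)^{-1}
$$
*extends to an entire function of $k$, and $\Pi_y=-\Pi X[q_0(y)]$.*

*Proof.* Put $M=(m_1-rm_2,\,m_2)$ in $\mathbb C^+$ and $M=(m_1,\,m_2-\bar rm_1)$ in $\mathbb C^-$. The poles cancel and the boundary values agree, so $M$ is holomorphic in $\mathbb C\setminus\{0\}$.

The matrix $MY^{-1}$ has at most simple poles at $\pm1$. It is invariant under $z\mapsto1/z$, which excludes such poles. It is therefore entire in $k$. Its determinant is $\det W$, which equals $1$ by (7), (M) and Liouville's theorem.

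If $M^0$ denotes $M$ at $(y,0)$, then
$$
\Pi=(MY^{-1})\,e^{(x-y+2kt)X[q_+]}\,(M^0Y^{-1})^{-1},
$$
which is entire. The differential equation follows from that of $\Phi_\pm$. ∎

## 3. RHP analysis and contour deformation

### 3.1. Analysis of the phase function

Write $z=e^{\tau+i\psi}$. Then $\operatorname{Re}k=\cosh\tau\cos\psi$, $\operatorname{Im}\lambda=\cosh\tau\sin\psi$ and $\operatorname{Im}(k\lambda)=\cosh2\tau\sin\psi\cos\psi$. It follows that
$$
\operatorname{Im}\vartheta=\eta(k)\operatorname{Im}\lambda,\qquad \eta=x+2tv,\qquad v(k)=\Big(2-\frac4{(|k-1|+|k+1|)^2}\Big)\operatorname{Re}k.\tag{8}
$$
On the real axis, $v=k$ for $|k|\le1$ and $v=2k-1/k$ otherwise. These formulas give
$$
1\le v'\le3\ \text{ on }\mathbb R,\qquad |v(k)-v(\operatorname{Re}k)|\le2|\operatorname{Im}k|,\qquad |\operatorname{Im}k|\le\operatorname{Im}\lambda\le|\operatorname{Im}k|+1.\tag{9}
$$
Thus $\eta$ takes each value exactly once on $\mathbb R$, whatever the value of $x/t$. For this reason the three regions need not be distinguished.

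### 3.2. One deformation for all regions

For $t<1$, define real points $\kappa_j$ by $\eta(\kappa_j)=x_j$, and let $\varrho=\min\{1,x_2-x_1,\dots,x_J-x_{J-1}\}$. For $t\ge1$, let $\kappa_1=\dots=\kappa_J$ solve $\eta=0$, let $\varrho=1/t$, and use only the indices $j=0$ and $j=J$ below.

With $\kappa_0=-\infty$ and $\kappa_{J+1}=\infty$, put
$$
d_j(k)=\min\{\operatorname{Re}k-\kappa_j,\ \kappa_{j+1}-\operatorname{Re}k\},\qquad 
D_j=\{d_j>0,\ |\operatorname{Im}k|<\varrho+d_j/4\}.
$$
The contour $\Sigma=\bigcup\partial D_j$ has at most $5J$ edges. These are vertical segments of length $2\varrho$, segments of slope $\pm1/4$, and four rays. We write $\zeta=k-\kappa_1$.

Define
$$
E_j(y;k)=e^{i(1-|c_j|^2)t\sigma_3}e^{(x-y+2kt)X[c_j]},\qquad U_j=\Pi(y;k)E_j(y;k)^{-1},\qquad y\in\overline{I_j}.
$$
By Lemma 2, $U_j$ is entire, has determinant $1$, and does not depend on $y$. The ratio
$$
V_j=W^{-1}U_j=Y\,e^{-i(\vartheta-\lambda y)\sigma_3}\,m^0(y;z)^{-1}E_j(y;k)^{-1}\tag{10}
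$$
is determined explicitly by the IC. In particular,
$$
V_J=Y\begin{pmatrix}1&0\\-r&1\end{pmatrix}Y^{-1},\qquad V_0=Y\begin{pmatrix}a&\bar be^{-2i\vartheta}\\0&1/a\end{pmatrix}Y_-^{-1}.\tag{11}
$$
Set $\hat m=U_j$ in $D_j$ and $\hat m=W$ elsewhere. Together with Lemma 3 below, this shows that $\hat m$ solves the following problem.

**RHP 2.** Find a $2\times2$ matrix $\hat m(k)$ such that:

1. $\hat m$ is bounded and holomorphic in $\mathbb C\setminus\Sigma$.
2. $\hat m^+=\hat m^-V$ on $\Sigma$. Here $V=V_j^{\pm1}$ on the slanted edges of $D_j$, and $V=(V_{j'}^{-1}V_j)^{\pm1}$ on the vertical edge between $D_{j'}$ and $D_j$. The sign depends on the orientation.
3. $\hat m\to I$ as $k\to i\infty$.

The jump on a vertical edge is entire. It is the product of $E_{j'}$, a transfer matrix of $q_0$, and $E_j^{-1}$, or the inverse of this product. No eigenvalue or norming constant appears in RHP 2.

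We parametrize and orient a segment $[p,p']$ by $\varphi(\tau)=(p+p'e^\tau)/(1+e^\tau)$, and a ray by $\varphi(\tau)=p+e^{i\alpha}e^\tau$. The *lens* of an edge is the image of the strip $|\operatorname{Im}\tau|<\beta:=\pi/24$.

Slanted lenses lie in $|\operatorname{Im}k|>\varrho$, and those in the same half-plane occupy disjoint vertical strips. Their sides have slopes less than $2/5$ in modulus. Vertical lenses lie in $|\operatorname{Im}k|<\varrho$, $|\operatorname{Re}k-\kappa_j|<\varrho/15$, while distinct $\kappa_j$ are at least $\varrho/6$ apart. Hence the lenses are pairwise disjoint.

**Lemma 3.** *We have $|\hat m|\lesssim\Lambda^8$. The functions $\hat m^\pm$, $V$ and $u=\hat m^+-\hat m^-$ continue from each edge to its closed lens, where*
$$
|\hat m^\pm|\lesssim\Lambda^8,\qquad |V|\lesssim\Lambda^{16},\qquad |u|\lesssim\frac{\Lambda^9}{1+|\zeta|}.\tag{12}
$$

*Proof.* Let $k$ be a nonreal point with $|\operatorname{Im}k|<4\varrho+\frac25d_j(k)$. In (10), choose $y$ to be the point of $\overline{I_j}$ nearest to $\eta(k)$. If $\operatorname{Re}k\ge\kappa_j$, then (9) gives
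$$
\eta(k)-\eta(\kappa_j)\ge2t\big(\tfrac15(\operatorname{Re}k-\kappa_j)-8\varrho\big),
$$
and there is a similar inequality at $\kappa_{j+1}$. So $y\ne\eta(k)$ is possible only within distance $O(\varrho)$ of $\kappa_j$ or $\kappa_{j+1}$. At such points, $|\eta-y|$ and $\operatorname{Im}\lambda$ are both $O(1)$. In every case, (8) gives $\operatorname{Im}(\vartheta-\lambda y)=O(1)$.

Consequently, $Y_\pm e^{-i(\vartheta-\lambda y)\sigma_3}Y_\pm^{-1}$ and their inverses are $O(1+|\operatorname{Im}k|^{-1})$. This also bounds $E_0^{-1}$ and $E_J^{-1}$.

For $0<j<J$ we have $t<1$, so $|x-y+2kt|\lesssim1+|k|$. For large $k$, the matrix $X[c_j]$ has a uniformly well-conditioned eigenbasis and eigenvalues $\pm i\lambda+O(1/k)$. Hence $E_j^{-1}=O(1)$.

Applying (7) at $(y,0)$ and at $(x,t)$ now gives
$$
|V_j|\lesssim1+|\operatorname{Im}k|^{-5},\qquad |U_j|\lesssim1+|\operatorname{Im}k|^{-8}.
$$
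By (M), $|U_j|\lesssim\varrho^{-8}$ on $\{|\operatorname{Im}k|<2\varrho+\frac25d_j\}$. This set contains $D_j$ and the closed lenses of its edges. Together with (7), this proves all the claims except the decay of $u$.

On the lenses of the rays, for $|\zeta|\ge C\Lambda$ with $C$ large, we have $|\operatorname{Im}k|\asymp|\zeta|$. There $\eta-L\gtrsim t|\zeta|$ on the right and $-\eta\gtrsim t|\zeta|$ on the left. Then (11) and (S2) give
$$
V_J=I+O(e^{-c|\zeta|}),\qquad V_0=I+O(1/k),\qquad (V_0)_{12}=\frac{q_+-q_-}{2ik}+O(\zeta^{-2}).\tag{13}
$$
For $\operatorname{Im}k<0$, use the symmetry $V_j(k^*)=\sigma_1V_j(k)^*\sigma_1$. Since $u=\pm W(V_j-I)$ on the rays, (12) follows. ∎

Let $\mathcal Cf(k)=\frac1{2\pi i}\int_\Sigma\frac{f(s)}{s-k}\,ds$. Apply Cauchy's formula to the bounded function $\hat m$ with the kernel $(s-k)^{-1}-(s-k')^{-1}$, and let $k'\to i\infty$. This gives $\hat m=I+\mathcal Cu$.

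### 3.3. Reconstruction formula for the potential

**Proposition 1.** *For $x\ge0$ and $t>0$, the limit $q=\lim_{z\to i\infty}iz\,m_{12}$ exists, is continuous, and is the solution of (1)–(2). For $\zeta\in i[2,\infty)$,*
$$
|q-q_+-2i\zeta\,\hat m_{12}(\kappa_1+\zeta)|\lesssim\Lambda^{10}|\zeta|^{-1/2}.\tag{14}
$$

*Proof.* Since $x\ge0$, the region $D_0$ lies in $\operatorname{Re}k<0$. The function
$$
g=\hat m_{12}-\mathbf 1_{D_0}\frac{q_+-q_-}{2i(k-1)}
$$
is therefore bounded and sectionally holomorphic. By (7), (12) and (13), its jump $u_g$ is $O(\Lambda^{10}(1+|\zeta|)^{-3/2})$, and $g=\mathcal Cu_g$ as above.

For $k=\kappa_1+\zeta$ and $s\in\Sigma$, we have $|s-k|\gtrsim|s-\kappa_1|+|\zeta|$. Since $m_{12}=W_{12}+W_{11}/z$, we obtain (14) with
$$
q=q_+-\frac1\pi\int_\Sigma u_g\,ds.\tag{15}
$$
By (5), $W$ is continuous in $(x,t)$. By (14), so is $q$.

Now let $q^\epsilon$ be the classical solution with mollified IC. It is reconstructed from RHP 1 with its own scattering data [6, 8, 10], for which (S2) holds uniformly in $\epsilon$.

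Fix $(x,t)$, and use one contour with only $D_0$ and $D_J$ for both problems. The preceding arguments apply to this contour, with constants that may depend on $(x,t)$ and $\epsilon$. The transfer matrices converge locally uniformly in $k$, and (13) is uniform in $\epsilon$. Hence $V^\epsilon-V\to0$ in $L^2\cap L^\infty(\Sigma)$.

The ratio $\hat m^\epsilon\hat m^{-1}$ thus solves a small-norm RHP, and $\hat m^{\epsilon,-}-\hat m^-\to0$ in $L^2(\Sigma)$. Insert $u=(\hat m^--I)(V-I)+(V-I)$ in (15). The product converges in $L^1$, and the remaining terms converge by (13) and dominated convergence. So $q^\epsilon(x,t)\to q(x,t)$. ∎

## 4. Numerical method and error bounds

### 4.1. Discretization

Fix $n\ge1$ and put $h=1/(3n)$. On each edge, take the nodes $s=\varphi(jh)$ for $|j|\le6n^2$, with weights $\omega_s=h\varphi'(jh)$. The parity of a node is that of $j$. For a matrix-valued grid function $f$, define
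$$
\|f\|^2=\sum_s|\omega_s||f_s|^2,\qquad (\mathcal C_nf)_s=\frac1{\pi i}\sum_{s'\text{ of opposite parity}}\frac{\omega_{s'}f_{s'}}{s'-s},
$$
where $|f_s|$ is the Frobenius norm and the last sum runs over all edges. The discrete residual of RHP 2 is
$$
\operatorname{res}(f)=\big(I+\mathcal C_nf+\tfrac12f\big)-\big(I+\mathcal C_nf-\tfrac12f\big)V.
$$
Let $u_n$ be the unique minimizer of
$$
\|\operatorname{res}(f)\|^2+e^{-2n}\|f\|^2.\tag{16}
$$
With $k_*=\kappa_1+ie^n$, the approximation is
$$
q_n(x,t)=q_++\frac{ie^n}\pi\sum_s\frac{\omega_s\,(u_{n,s})_{12}}{s-k_*}.\tag{17}
$$
The rows in (16) decouple, so at most $10J(12n^2+1)$ complex unknowns are needed. Dense linear algebra gives $q_n$ in $O(n^6)$ arithmetic operations and $O(n^2)$ evaluations of elementary functions.

### 4.2. Convergence

Write $\mathcal C^0=\frac12(\mathcal C^++\mathcal C^-)$ for the principal value operator.

**Lemma 4.** *Suppose that $f$ continues from each edge to its closed lens, with $|f|\le K/(1+|\zeta|)$. Then $\|f\|\lesssim K$, and*
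$$
\|\mathcal C_nf-\mathcal C^0f\|\lesssim\Lambda Kne^{-n},\qquad 
\Big|\mathcal Cf(k_*)-\frac1{2\pi i}\sum_s\frac{\omega_sf(s)}{s-k_*}\Big|\lesssim\Lambda Ke^{-3n/2}.
$$

*Proof.* Let $d(s)$ be the distance from $s$ to the endpoints of its edge, so that $|\omega_s|\asymp h\,d(s)$. The lenses are disjoint, so $s$ is at distance $\gtrsim d(s)$ from every lens boundary. Distinct nodes satisfy $|s-s'|\gtrsim h\max\{d(s),d(s')\}$. Comparison with integrals gives $\|f\|\lesssim K$ and
$$
\sum_{s'\ne s}\frac{|\omega_{s'}|}{|s'-s|^2}\lesssim\frac1{h\,d(s)},\qquad \sum_s\frac{|\omega_s|}{h\,d(s)}\lesssim n^2.\tag{18}
$$
The first sum may also be taken over the untruncated grids.

Fix a node $s$ of index $j$, and fix any edge. Integrate
$$
\frac{f(\varphi(\tau))\varphi'(\tau)}{\varphi(\tau)-s}\,\tan\frac{\pi(\tau-jh)}{2h}
$$
around the strip $|\operatorname{Im}\tau|\le\beta$. The tangent has poles at the indices of opposite parity, and it cancels the possible pole at $jh$. On the two boundary lines it equals $\pm i+O(e^{-\pi\beta/h})$, and $\pi\beta/h>n$. So the untruncated sum differs from the principal value integral by
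$$
O\Big(e^{-n}\int_{\partial(\text{lens})}\frac{|f(k)|\,|dk|}{|k-s|}\Big)=O\big(Ke^{-n}d(s)^{-1/2}\big).
$$

The omitted nodes have $|\tau|>2n$, and the finite edges have length $O(\Lambda)$. Thus $f$ has weighted norm $O(\Lambda Ke^{-n})$ on the omitted nodes. By (18) and Cauchy–Schwarz, they contribute $O(\Lambda Ke^{-n}(h\,d(s))^{-1/2})$. Summing over $s$ with (18) proves the first estimate.

The second estimate is proved in the same way, with the ordinary trapezoidal rule. It uses that $(s-k_*)^{-1}$ has norm $O(e^{-n/2})$, both on the lens boundaries and on the grid. ∎

**Theorem 1.** *For every IC (2) there is a constant $C$ such that, for all $x\in\mathbb R$, $t>0$ and $n\ge1$,*
$$
|q(x,t)-q_n(x,t)|\le C\,(t+t^{-1})^{36}\,n\,e^{-n/2}.
$$

*Proof.* The exact density satisfies $\operatorname{res}(u)=(\mathcal C_nu-\mathcal C^0u)(I-V)$. By Lemmas 3 and 4, its residual has norm $O(\Lambda^{26}ne^{-n})$. Comparing $u_n$ with $u$ in (16), we find that $f=u_n-u$ satisfies
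$$
\|\operatorname{res}(u_n)-\operatorname{res}(u)\|\lesssim\Lambda^{26}ne^{-n},\qquad \|f\|\lesssim\Lambda^{26}n.\tag{19}
$$

Introduce the dual solution
$$
Z(k)=\frac{\hat m(k)^{-1}\hat m(k_*)}{k-k_*}=\frac I{k-k_*}+\mathcal C\tilde u(k),\qquad \tilde u=Z^+-Z^-.
$$
It satisfies $Z^-=VZ^+$. Since $\det\hat m=1$, the inverse of $\hat m$ is its adjugate. Hence (12) gives
$$
\|Z^+\|\lesssim\Lambda^8e^{-n/2},\qquad |\tilde u|\lesssim\frac{\Lambda^9e^{-n}}{1+|\zeta|}\quad\text{on the lenses}.
$$
The kernel of $\mathcal C_n$ is antisymmetric, so $\sum\omega_s(\mathcal C_nf)\,\tilde u=-\sum\omega_sf\,\mathcal C_n\tilde u$. Therefore
$$
\begin{aligned}
\sum_s\omega_s\big(\operatorname{res}(u_n)-\operatorname{res}(u)\big)Z^+
&=\sum_s\omega_s\Big[(\mathcal C_nf)\,\tilde u+f\,\frac{Z^++Z^-}2\Big]\\
&=\sum_s\frac{\omega_sf_s}{s-k_*}+\sum_s\omega_sf\,(\mathcal C^0\tilde u-\mathcal C_n\tilde u).
\end{aligned}
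$$
By (19), the left side is $O(\Lambda^{34}ne^{-3n/2})$. By (19) and Lemma 4, the last sum is $O(\Lambda^{36}n^2e^{-2n})$. Thus
$$
\sum_s\frac{\omega_sf_s}{s-k_*}=O(\Lambda^{36}ne^{-3n/2}).
$$
Multiply by $e^n$, apply the second estimate of Lemma 4 to $u$, and use (14) with $\zeta=ie^n$. ∎

### 4.3. Uniformity in time

Put $T=e^{n/144}$ and $\xi=x/(2t)$. For $t>T$, we move the evaluation point to time $T$ while preserving the position relative to a nearby soliton. If $|\xi+k_l|\le T^{-1/2}$ for some $l$, set
$$
x'=-2k_lT+[x+2k_lt],
$$
where $[\,\cdot\,]$ denotes the nearest point of $[-\sqrt T,\sqrt T]$. Otherwise, set $x'=2\xi T$. For large $n$, the index $l$ is unique and $x'\ge0$. Define
$$
\tilde q_n(x,t)=\begin{cases}
q_{\rm lin}(x,t),&0<t<1/T,\\
q_n(x,t),&1/T\le t\le T,\\
q_n(x',T),&t>T,
\end{cases}
$$
where
$$
q_{\rm lin}=e^{it\partial_x^2}q_0=q_-+\frac12\sum_{j=1}^J(c_j-c_{j-1})\operatorname{erfc}\frac{x_j-x}{\sqrt{4it}} .
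$$
Besides the cost of $q_n$, this requires at most $J$ error functions and the eigenvalues $k_l$. The latter are fixed constants of the IC.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for every IC (2) and all sufficiently large $n$,*
$$
\sup_{x\in\mathbb R,\ t>0}|q(x,t)-\tilde q_n(x,t)|\le Ce^{-cn},
$$
*where $C$ depends only on the IC. Thus accuracy $\varepsilon$ requires $O(\log^2(1/\varepsilon))$ unknowns and $O(\log^6(1/\varepsilon))$ operations, independently of $(x,t)$.*

*Proof.* For $1/T\le t\le T$, Theorem 1 gives an error $O(ne^{-n/4})$. For $t<1/T$, Proposition 2 gives $O(T^{-1/4})$.

For $t>T$, apply Proposition 3 at $(x,t)$ and at $(x',T)$. The set $B$ defined there is the same at both points, because either $\xi$ is unchanged or both values of $\xi$ lie in $[0,1)$. For each $j$, the numbers $x+2k_jt$ and $x'+2k_jT$ are either equal, or have the same sign and modulus at least $\sqrt T$. So $\tilde\gamma_j/(1+\tilde\gamma_j)$ changes by $O(e^{-c'\sqrt T})$ for some $c'>0$.

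Hence $|q(x,t)-q(x',T)|\lesssim T^{-1/204}$, and Theorem 1 at $(x',T)$ completes the proof. ∎

**Remark 1.** For $t\ge1$, the proofs use only (S1)–(S3) and the regions $D_0,D_J$. Both theorems therefore hold for $t\ge1$ for every IC of bounded variation that equals $q_\pm$ outside an interval. The transfer matrix across that interval must then be supplied at the $O(n^2)$ nodes.

## 5. Concluding remarks

The restrictions in [11] to solitonless boxes and to two separate regions have been removed, and the accuracy of the new method is proved uniformly in $x$ and $t$. The exponents $36$ and $1/204$ are crude and should not be read as predictions of performance.

Our operation counts refer to exact arithmetic. By (12) and (18), the normal equations for (16) have condition number $O(\Lambda^{32}n^2e^{2n})$ in the weighted norm, so an implementation may need extended precision. We have not treated non-compactly supported perturbations of the background, or very small times for general ICs of bounded variation.

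## Appendix A. Small times

The next estimate describes a Gibbs-type phenomenon. For a box on a zero background, see [9].

**Proposition 2.** *For sufficiently small $t$, uniformly in $x\ge0$, we have $|q-q_{\rm lin}|\lesssim t^{1/4}$.*

*Proof.* At $t=0$ and $x\ge L$, the function $r$ minus its principal parts is bounded and holomorphic in $\mathbb C^+$. This gives $\mathcal A=I$. By compactness of $[0,L]$, the inverse $\mathcal A(x,0)^{-1}$ is then bounded uniformly for $x\ge0$.

The difference $\Delta r=r(x,t)-r(x,0)$ satisfies
$$
|\Delta r|\lesssim\frac{\min\{1,tk^2\}}{1+|k|}.\tag{20}
$$
Thus $\|\Delta r\|_\infty\lesssim t^{1/2}$ and $\|Y_2\Delta r\|_2\lesssim t^{1/4}$. Also, each $\gamma_l$ changes by $O(t)$. Equation (5) now gives $\|f\|_2\lesssim1$ and $\|f(x,t)-f(x,0)\|_2\lesssim t^{1/4}$.

By (4), for $z\in\mathbb C^-$,
$$
m_{21}(z)=\frac1z+\sum_l\frac{C_lm_{22}(z_l)}{z-z_l}+\frac1{2\pi i}\int_{\mathbb R}\frac{r\,m_{22}^+}{s-z}\,ds,
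$$
and $zm_{21}\to iq^*$ as $z\to-i\infty$. Take $x\notin\{x_j\}$ and subtract the same formula at $t=0$. We obtain
$$
(q-q_0)^*=\frac1{2\pi}\int_{\mathbb R}\Delta r\,ds+O(t^{1/4}).
$$
The integral is improper, and its convergence follows from the expansion below.

Multiplying the transfer matrices of the steps gives, for real $|z|\ge2$,
$$
\rho=\sum_j(c_j-c_{j-1})^*\frac{e^{-2i\lambda x_j}}{2i\lambda}+O(\lambda^{-2}).
$$
In the same range, $4k\lambda=4\lambda^2+2+O(\lambda^{-2})$ and $dz=(2+O(\lambda^{-2}))\,d\lambda$. By (20), these remainders and the interval $|z|\le2$ contribute $O(t^{1/2})$. The factor $e^{2it}$ can be dropped at a cost $O(t)$, because Fresnel integrals are bounded. Hence
$$
\frac1{2\pi}\int_{\mathbb R}\Delta r\,ds=\sum_j\frac{(c_j-c_{j-1})^*}{2\pi i}\int_{\mathbb R}e^{2i\lambda(x-x_j)}\,\frac{e^{4it\lambda^2}-1}\lambda\,d\lambda+O(t^{1/2}).
$$
The sum equals $(q_{\rm lin}-q_0)^*$. The points $x=x_j$ follow by continuity. ∎

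## Appendix B. Large times

For smoother ICs, sharper asymptotics are known region by region [6, 18, 19]. We need an estimate that allows jumps and is uniform through the transition region.

Let $B=\{s\in\mathbb R:k(s)<\kappa_1\}\subset(-\infty,0)$. This set depends only on $\xi$, and it equals $(-\infty,0)$ for $0\le\xi<1$. Define
$$
\delta(z)=\exp\Big(-\frac1{\pi i}\int_B\frac{\log|a(s)|}{s-z}\,ds\Big),\qquad \tilde\gamma_l=\gamma_l|\delta(z_l)|^{-2}.
$$
Then $\bar\delta=1/\delta$ and $|\delta(0)|=1$. In $\mathbb C^+$, the function $-\log|\delta|$ is the Poisson integral of $\mathbf 1_B\log|a|$, so $|a_o|^{-1}\le|\delta|\le1$.

**Proposition 3.** *As $t\to\infty$, uniformly in $x\ge0$,*
$$
iq^*\delta(0)=1-\sum_l\alpha_l\nu_l(0)+O(t^{-1/204}),\qquad\text{where}\quad \frac{\alpha_j}{\tilde\gamma_j}+\sum_l\nu_l(z_j)\alpha_l=1.\tag{21}
$$
*The $\alpha_l$ are Lipschitz functions of the variables $\tilde\gamma_j/(1+\tilde\gamma_j)\in[0,1]$.*

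*Proof.* The Gram matrix $\Gamma=(\nu_l(z_j))$ is positive definite, so the linear system in (21) has a uniformly bounded inverse. With $D=\operatorname{diag}(\tilde\gamma_j/(1+\tilde\gamma_j))$, its solution is $(I-D+D\Gamma)^{-1}D\mathbf 1$. This is smooth on the closed cube, which proves the last assertion.

*Approximation by a rational function.* Let $\phi=m_{22}\delta$. It tends to $iq^*\delta(0)$ as $z\to0$ along the positive imaginary axis. Its principal part at $z_l^*$ is $-\tilde\gamma_l\phi(z_l)\nu_l$, and these coefficients are bounded by Lemma 1. Its jump is
$$
\phi^+-\phi^-=\begin{cases}-\bar r\,\delta\,m_{21}^-&\text{on }\mathbb R\setminus B,\\ -a\bar b\,e^{-2i\vartheta}\delta^+m_{21}^+&\text{on }B.\end{cases}
$$
The first expression continues into $\mathbb C^-$ and the second into $\mathbb C^+$.

Around each component $I$ of $\{k\in\mathbb R:|k|>1,\ k\ne\kappa_1\}$, take the region
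$$
\operatorname{Re}k\in I,\qquad |\operatorname{Im}k|<\tfrac14\operatorname{dist}(\operatorname{Re}k,\partial I).
$$
Lift it to the half-plane in which the corresponding jump continues, and let $\Sigma'$ be the union of the nonreal boundaries. These regions contain no poles.

By (9), on these regions $|\eta|\ge4t|\operatorname{Im}k|$, and $\eta$ has the sign that produces decay. By (3) and (S2), the continued jump is therefore
$$
O\Big(w^{-3}(1+|z|^{-1})\big(1+|\operatorname{Im}k|^{-1/2}\big)e^{-t|\operatorname{Im}k|^2}\Big).
$$
Put $P(z)=(z^2-1)^4/(z-2i)^8$. Since $|dz|\lesssim w^{-1}\min\{1,|z|^2\}|dk|$, we get
$$
\int_{\Sigma'}|P|\,|\phi^+-\phi^-|\,(1+|z|^{-1})\,|dz|\lesssim t^{-1/4}.
$$

Apart from its poles, $P(\phi-1)$ belongs to $H^2(\mathbb C^\pm)$. Apply Cauchy's formula to it and move the integral to $\Sigma'$. Outside the lifted regions, this gives
$$
\phi=1-\sum_l\tilde\gamma_l\phi(z_l)\nu_l+Q_1+Q_{-1}+\mathcal E,\tag{22}
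$$
where $Q_{\pm1}$ are principal parts of order at most four at $\pm1$, and $\mathcal E$ is the Cauchy integral over $\Sigma'$ divided by $P$. We have $\mathcal E=O(t^{-1/4})$ at $0$ and at each $z_l$.

On the unit circle, the distance to $\Sigma'$ is $\gtrsim w^2$, because $|\operatorname{Re}k|\ge1$ on $\Sigma'$. There $\mathcal E=O(t^{-1/4}w^{-6})$.

*The poles at $\pm1$ are negligible.* Let $\mu$ be the largest modulus of a coefficient of $Q_1$ or $Q_{-1}$. Suppose that $|\phi|\lesssim K\epsilon^{-1/2}$ on one of the arcs $|z|=1$, $\epsilon\le|z\mp1|\le2\epsilon$. Polynomial interpolation on this arc, applied to (22), bounds the coefficients of $Q_{\pm1}$ by
$$
O\big(K\epsilon^{1/2}+t^{-1/4}\epsilon^{-5}+\epsilon(1+\mu)\big).\tag{23}
$$
Set $\epsilon_0=t^{-1/102}$ and $d=\operatorname{dist}(-1,B)$. By (3) and the symmetries, $|\phi|\lesssim|\delta|\epsilon^{-1/2}$ on the lower arcs, and $|\phi|\lesssim|a_o\delta|\epsilon^{-1/2}$ on the upper arcs. There are three cases.

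- At $z=1$, use the lower arc with $\epsilon=\epsilon_0$. Since $B\subset(-\infty,0)$, we can take $K=1$.
- At $z=-1$ with $d\ge\epsilon_0^2$, use the lower arc with $\epsilon=\epsilon_0^5$. Here $|\delta|\le\sup_B|a|\lesssim\epsilon_0^{-2}$, so we can take $K=\epsilon_0^{-2}$.
- At $z=-1$ with $d<\epsilon_0^2$, use the upper arc with $\epsilon=\epsilon_0$. Now $\log|a_o\delta|$ is the Poisson integral of $\log|a|$ over $(0,\infty)$ and an interval of length $O(d)$ about $-1$. It is $O(1+\epsilon_0\log(1/\epsilon_0))$, so we can take $K=1$.

In each case, (23) is $O(\epsilon_0^{1/2}+\epsilon_0\mu)$. Hence $\mu\lesssim t^{-1/204}$ for large $t$.

Evaluating (22) at the $z_j$ now gives $\tilde\gamma_l\phi(z_l)=\alpha_l+O(t^{-1/204})$. Evaluating it at $0$ proves (21). ∎

## Appendix C. Solvability of the regularized RHP of [11]

In the solitonic region, [11] works with a problem that is regular at the origin and has jumps on four rays (RHP 5 there). It is the lens-opened form of the RHP on $\mathbb R$ with jump $G_\delta=(\delta^-)^{\sigma_3}G(\delta^+)^{-\sigma_3}$, normalized to $I$ at infinity. Here $B=(-\infty,0)$, and we ignore a constant diagonal conjugation.

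**Proposition 4.** *If $N=0$, then RHP 5 of [11] has a solution whenever $|x|<2t$.*

*Proof.* Put $\tilde r=r/(\delta^+\delta^-)$, so that $|\tilde r|=|r|$. Then
$$
G_\delta=\begin{pmatrix}1-|r|^2&-\tilde r^*\\ \tilde r&1\end{pmatrix}\ \text{ for }z>0,\qquad 
G_\delta=\begin{pmatrix}1&-\tilde r^*\\ \tilde r&1-|r|^2\end{pmatrix}\ \text{ for }z<0.
$$
Since $a$ is outer, $a\delta$ continues from $\mathbb C^+$ across $(-\infty,0)$ without zeros. So does $\delta^+\delta^-=(a\delta^+)^2\bar a/a$. Thus $G_\delta$ is continuous on $\mathbb R\cup\{\infty\}$ with determinant $1$, and the problem is Fredholm of index zero.

We now use Zhou's vanishing argument [21]. A solution $H\in H^2(\mathbb C^\pm)$ of the homogeneous problem satisfies
$$
\int_{\mathbb R}H^-(G_\delta+G_\delta^\dagger)(H^-)^\dagger\,dz=0.
$$
The middle factor is positive definite almost everywhere, so $H=0$. Hence the problem on $\mathbb R$ is uniquely solvable.

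The lens factors have off-diagonal entries $\pm r\delta^{-2}$ and $\pm(a\delta)^2(\bar b/a)e^{-2i\vartheta}$, together with their Schwarz reflections. They are holomorphic and bounded in their sectors, including at $\pm1$. Along the rays, they decay faster than any power at $0$ and $\infty$.

Opening the lenses therefore gives a solution that is continuous at $0$ and equals $I+O(1/z)$ at infinity. The symmetries required in RHP 5 follow from uniqueness. ∎

## References

1. B. Adcock, D. Huybrechs, Frames and numerical approximation, *SIAM Rev.* 61 (2019).
2. R. Bessonov, P. Gubkin, Stability of Schur's iterates and fast solution of the discrete integrable NLS, arXiv:2402.02434.
3. D. Bilman, P. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, *Comm. Pure Appl. Math.* 72 (2019).
4. D. Bilman, T. Trogdon, On numerical inverse scattering for the Korteweg–de Vries equation with discontinuous step-like data, *Nonlinearity* 33 (2020).
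5. F. Bornemann, A. Its, S. Olver, G. Wechslberger, Numerical methods for the discrete map $Z^a$, arXiv:1507.06805.
6. S. Cuccagna, R. Jenkins, On the asymptotic stability of $N$-soliton solutions of the defocusing nonlinear Schrödinger equation, *Comm. Math. Phys.* 343 (2016).
7. P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems, *Ann. of Math.* 137 (1993).
8. F. Demontis, B. Prinari, C. van der Mee, F. Vitale, The inverse scattering transform for the defocusing nonlinear Schrödinger equations with nonzero boundary conditions, *Stud. Appl. Math.* 131 (2013).
9. J. DiFranco, K. McLaughlin, A nonlinear Gibbs-type phenomenon for the defocusing nonlinear Schrödinger equation, *Int. Math. Res. Pap.* (2005).
10. L. Faddeev, L. Takhtajan, *Hamiltonian Methods in the Theory of Solitons*, Springer, 1987.
11. A. Gkogkou, B. Prinari, T. Trogdon, Numerical inverse scattering transform for the defocusing nonlinear Schrödinger equation with box-type initial conditions on a nonzero background, arXiv:2412.19703.
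12. S. Grudsky, A. Rybkin, Soliton theory and Hankel operators, *SIAM J. Math. Anal.* 47 (2015).
13. I. Mullyadzhanov, S. Dremov, A. Gelash, Numerical direct scattering transform for dark solitons, arXiv:2608.26054.
14. S. Olver, T. Trogdon, Nonlinear steepest descent and the numerical solution of Riemann–Hilbert problems, arXiv:1205.5604.
15. A. Sidi, M. Israeli, Quadrature methods for periodic singular and weakly singular Fredholm integral equations, *J. Sci. Comput.* 3 (1988).
16. F. Stenger, *Numerical Methods Based on Sinc and Analytic Functions*, Springer, 1993.
17. T. Trogdon, S. Olver, Numerical inverse scattering for the focusing and defocusing nonlinear Schrödinger equations, *Proc. R. Soc. A* 469 (2013).
18. Z. Wang, E. Fan, The defocusing NLS equation with nonzero background: large-time asymptotics in a solitonless region, *J. Differential Equations* 336 (2022).
19. Z. Wang, E. Fan, The defocusing NLS equation with nonzero background: Painlevé asymptotics in two transition regions, arXiv:2211.03914.
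20. X. Zhou, Direct and inverse scattering transforms with arbitrary spectral singularities, *Comm. Pure Appl. Math.* 42 (1989).
21. X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* 20 (1989).
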